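\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\dbf}{\operatorname{dbf}}
\newcommand{\VTS}{\text{\normalfont\textsc{vts}}}

\title{A Short Proof That Value Optimization in Sporadic Task Systems Is
\(\Sigma_2^P\)-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Value-based Task Selection (\(\VTS\)), each sporadic task carries a value,
and one must decide whether some subset that is feasible on one preemptive
processor attains a given total value. Harbourne, Fisher, Yang, Ekberg, Baruah,
and Guo recently showed that \(\VTS\) is \(\Sigma_2^P\)-complete for constrained
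and for arbitrary deadlines, also under unary encoding. We give a shorter,
self-contained proof from the same source problem. In our reduction, a selection
consists of components of equal utilization, and a window is overloaded only
when all of them are at full demand together. Feasibility thus becomes a
covering condition on the integers, and no gadget weights or selector locks are
needed. Every constructed task has value one, so the theorem also holds when the
objective is the number of selected tasks.
\end{abstract}

\noindent\textbf{Keywords:} real-time scheduling, sporadic tasks, task
selection, demand bound function, Chinese Remainder Theorem, polynomial
hierarchy

\section{Introduction}

When a processor cannot support all the recurrent tasks offered to it, a
designer must decide which ones to keep. \emph{Value-based Task Selection}
(\(\VTS\)) models this decision. The input is a collection of sporadic tasks
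with values, together with a target. The question is whether tasks of total
value at least the target can share one preemptive processor without ever
missing a deadline.

\citet{harbourne2026} proved that \(\VTS\) is \(\Sigma_2^P\)-complete for
constrained and arbitrary deadlines, even with unary parameters. This paper
gives a simpler proof of their theorem. The hardness argument rests on one exact
formula for processor demand, Equation~\eqref{eq:demand} below.

\subsection{Motivation}

The quantifier structure of \(\VTS\) is easy to see: there must exist a
selection for which every time window has enough capacity. The known hardness
proof is less direct. Its gadgets add demand when the index of a window matches
certain residues, and the window is overloaded when the additions reach a
threshold. A gain in one gadget can therefore make up for a loss in another.
Controlling these exchanges takes an anchor task, four consistency gadgets per
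existential variable, two validity gadgets per universal variable, seven gadgets
per clause, and a balanced system of weights. All of this can be avoided by
making such exchanges impossible.

\subsection{Why No Weights Are Needed}

Cut time into frames of length \(\Lambda\). Each candidate selection will
consist of \(\Lambda\) components, and each component will demand at most \(z\)
units in the first \(z\) frames. The window of length \(z\Lambda-1\) is then
overloaded exactly when \emph{every} component demands its full \(z\) units in
that window. Each component has a veto that the others cannot override.

We use two kinds of component. A \emph{test gadget} vetoes the indices \(z\) in
a prescribed periodic set. A \emph{selector} is a single task that vetoes all
\(z\) not divisible by a prescribed prime. A selection is feasible when the
tests cover all common multiples of the selected primes, and a quantified DNF
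formula translates directly into this condition.

\subsection{Contributions}

\begin{itemize}
\item We reprove the completeness theorem of \citet{harbourne2026} in full,
using none of their lemmas. The reduction has one family of tests, one family of
selectors, and one timing constant.
\item We dispense with their selector lock. The tests that force one truth value
per variable are ordinary DNF terms, treated like the terms of the source
formula.
\item We obtain hardness with all task values equal to one, at no extra cost.
\end{itemize}

\subsection{Organization}

Sections~\ref{sec:related} and~\ref{sec:model} cover earlier work and
definitions, and Section~\ref{sec:membership} gives the upper bound. The
reduction is outlined in Section~\ref{sec:overview}, built in
Sections~\ref{sec:gadgets} and~\ref{sec:construction}, and verified in
Sections~\ref{sec:correctness} and~\ref{sec:bounded}. The theorem is assembled
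in Section~\ref{sec:main}, and Sections~\ref{sec:discussion}
and~\ref{sec:conclusion} close the paper.

\section{Related Work}
\label{sec:related}

The proof draws on three lines of work: task selection, the complexity of
uniprocessor feasibility, and reductions at the second level of the polynomial
hierarchy.

\subsection{Value-Aware Task Selection}

\citet{bonifaci2012} studied maximum-weight feasible subsets of periodic tasks
and gave a constant-speed, constant-factor approximation for synchronous
systems. The closest work is that of \citet{harbourne2026}, whose proof is the
only earlier proof of the completeness theorem that we know.

We keep their overall plan: windows encode universal assignments, single-task
selectors encode the existential assignment, and utilization fixes the number of
selectors. Our gadgets also descend from theirs. In their notation, our selector
is \(H(p,w)\) with \(w=1\) and \(h=\Lambda\). Our test gadget is \(G(a,b,w)\)
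with the same parameters, except that a whole set of deadlines is moved earlier
instead of one. What is new is the use of these gadgets as vetoes, the resulting
covering formulation, and the way a consistent assignment is enforced.

\subsection{Feasibility and Complexity of Uniprocessor Scheduling}

\citet{baruah1990} characterized the feasibility of sporadic tasks by processor
demand. Testing that condition was shown to be weakly coNP-hard by
\citet{eisenbrand2010} and strongly coNP-complete by \citet{ekberg2015}. The
idea of representing a congruence by tasks with a common period and staggered
deadlines is due to Ekberg and Yi. The encoding of truth assignments by residues
modulo distinct primes goes back to \citet{stockmeyer1973}. Our overload
condition is a form of their Simultaneous Incongruences problem
\citep[Problem AN2]{garey1979}.

\subsection{Polynomial-Hierarchy Reductions}

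\citet{ekberg2021} established \(\Sigma_2^P\)-completeness for partitioned
scheduling of asynchronous periodic tasks. Outside scheduling, a familiar device
treats a variable and its negation as independent objects and uses a cardinality
bound to force a choice between them; see, for example, the work of
\citet{umans2001} on shortest implicants. We use this device and prove the
version we need.

\section{Model and Problem Definition}
\label{sec:model}

The model and the decision problem are those of \citet{harbourne2026}.

\subsection{Task Model}

\begin{definition}[Sporadic task]
A task \(\tau_i\) has an execution time \(C_i\), a relative deadline
\(D_i\ge C_i\), a period \(T_i\), and a value \(V_i\), all positive integers. It
releases jobs at least \(T_i\) time units apart. Each job needs up to \(C_i\)
units of execution within \(D_i\) time units of its release.
\end{definition}

Deadlines are \emph{constrained} when \(D_i\le T_i\) for all \(i\), and
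\emph{arbitrary} when this is not required. Task collections are indexed, so
tasks with equal parameters remain distinct.

\subsection{Demand Bound Function and Feasibility}

Say that \(\tau_i\) \emph{places} \(C_i\) units of demand at each of its
\emph{due points} \(D_i,\,D_i+T_i,\,D_i+2T_i,\ldots\). The demand bound function
of a task set \(A\) is the total demand placed in \((0,\ell]\):
\[
\dbf(A,\ell)=\sum_{\tau_i\in A}
C_i\max\left\{0,\left\lfloor\frac{\ell-D_i}{T_i}\right\rfloor+1\right\}.
\]
Call \(A\) \emph{feasible} if \(\dbf(A,\ell)\le\ell\) for all \(\ell>0\). By
\citet{baruah1990}, this holds if and only if a preemptive unit-speed processor
can meet all deadlines of \(A\) under every permitted release pattern.

Two facts follow from the definition. First, demand increases only at due
points, so it suffices to check the inequality there. Second,
\(\dbf(A,\ell)/\ell\) tends to the \emph{utilization}
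\(U(A)=\sum_{\tau_i\in A}C_i/T_i\), so every feasible set has \(U(A)\le1\).

\subsection{\(\VTS\) Decision Problem}

\begin{definition}[\(\VTS\)]
Given a finite task collection \(\Gamma\) and an integer \(K\ge0\), decide
whether some feasible \(A\subseteq\Gamma\) has \(\sum_{\tau_i\in A}V_i\ge K\).
\end{definition}

\section{Membership in \(\Sigma_2^P\)}
\label{sec:membership}

The upper bound is the usual hyperperiod argument.

\begin{theorem}
\label{thm:membership}
With arbitrary deadlines, and with binary or unary parameters, \(\VTS\) lies in
\(\Sigma_2^P\).
\end{theorem}

\begin{proof}
Let \(P\) be the product of all periods in \(\Gamma\); it has polynomially many
bits. An interval \((\ell,\ell+P]\) contains at most \(P/T_i\) due points of
\(\tau_i\). Hence, for \(\ell\ge0\),
\[
\dbf(A,\ell+P)\le\dbf(A,\ell)+P\,U(A).
\]
Since due points are integers, \(A\) is feasible if and only if \(U(A)\le1\) and
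\(\dbf(A,\ell)\le\ell\) for all \(\ell\in\{0,\ldots,P-1\}\). So an instance is
positive exactly when there exists \(A\) such that, for all these \(\ell\), the
value of \(A\) is at least \(K\), \(U(A)\le1\), and \(\dbf(A,\ell)\le\ell\). All
three conditions can be checked in polynomial time.
\end{proof}

\section{Reduction Overview}
\label{sec:overview}

\subsection{Source Problem and Reduction Idea}

The source problem is to decide the truth of
\[
\exists X\,\forall Y\;\varphi(X,Y),\qquad
X=\{x_1,\ldots,x_n\},\quad Y=\{y_1,\ldots,y_u\},
\]
where \(\varphi\) is a disjunction of \(m\) terms, each a conjunction of at most
three literals. This problem is \(\Sigma_2^P\)-complete under polynomial-time
many-one reductions \citep{stockmeyer1976,wrathall1976}. We may take \(n\ge1\).
Write \(L=\{x_1,\neg x_1,\ldots,x_n,\neg x_n\}\) for the set of existential
literals.

A selection of tasks will correspond to a set \(S\subseteq L\) of \(n\)
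literals. The set \(S\) must withstand \(n+1\) \emph{challenges}, each a DNF
formula:
\[
\varphi_0=\varphi,\qquad \varphi_i=x_i\vee\neg x_i\quad(1\le i\le n).
\]
Challenge \(i\ge1\) has two one-literal terms, and it checks that \(S\) contains
a literal of \(x_i\). Challenge \(0\) checks the source formula. A frame index
\(z\) will name a challenge through \(z\bmod(n+1)\), and an assignment to \(Y\)
through its prime divisors.

\subsection{Reduction Roadmap}

There are three steps.
\begin{enumerate}
\item Utilization forces a feasible selection that reaches the target to consist
of all test gadgets and \(n\) selectors (Lemma~\ref{lem:utilization}).
\item Such a selection is feasible exactly when the tests cover all common
multiples of its selectors' primes (Lemma~\ref{lem:covering}).
\item Some choice of \(n\) selectors has this property exactly when the source
formula is true (Lemmas~\ref{lem:forward} and~\ref{lem:reverse}).
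\end{enumerate}

\section{CRT Demand Gadgets}
\label{sec:gadgets}

This section encodes literals by divisibility and then builds the two kinds of
component.

\subsection{Primes and Marked Literals}

Take the first \(2n+u\) primes greater than \(n+1\). Give each literal
\(\lambda\in L\) its own prime \(p_\lambda\), and each variable \(y\in Y\) its
own prime \(p_y=p_{\neg y}\). A positive integer \(z\) \emph{marks}
\begin{itemize}
\item a literal \(\lambda\in L\) if \(p_\lambda\mid z\);
\item the literal \(y\) if \(p_y\mid z\), and the literal \(\neg y\) otherwise,
for \(y\in Y\).
\end{itemize}
Thus every \(z\) determines an assignment to \(Y\), whereas it may mark both,
one, or neither of \(x_i\) and \(\neg x_i\).

The primes and \(n+1\) are pairwise coprime. Prescribing residue \(0\) or \(1\)
modulo each prime, the Chinese Remainder Theorem (CRT) gives the following fact.
\begin{quote}
\((\ast)\) For every \(i\in\{0,\ldots,n\}\), every \(S\subseteq L\), and every
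assignment \(\beta\) to \(Y\), some positive \(z\equiv i\pmod{n+1}\) marks
exactly the literals in \(S\) and the literals true under \(\beta\).
\end{quote}

\subsection{Test Gadgets and Selectors}

Fix an integer \(\Lambda\ge2\). For \(z\ge1\), \emph{frame} \(z\) is the
interval \(((z-1)\Lambda,z\Lambda]\). It contains both \(z\Lambda-1\) and
\(z\Lambda\).

Let \(B\) be a set of positive integers with \emph{modulus} \(b\), meaning that
membership of \(z\) in \(B\) depends only on \(z\bmod b\). The \emph{test
gadget} \(G(B)\) has one task for each \(r\in\{1,\ldots,b\}\), namely
\[
(C,D,T)=
\begin{cases}
(1,\;r\Lambda,\;b\Lambda), & r\in B,\\
(1,\;r\Lambda-1,\;b\Lambda), & r\notin B.
\end{cases}
\]
For a prime \(p\), the \emph{selector} \(H(p)\) is the single task
\[
(C,D,T)=(p,\;p\Lambda-1,\;p\Lambda).
\]
Since \(\Lambda\ge2\), all these tasks satisfy \(1\le C\le D\le T\).

\subsection{Gadget Demand Behavior}

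\begin{lemma}[Gadget demand]
\label{lem:gadget}
Each of \(G(B)\) and \(H(p)\) has utilization \(1/\Lambda\), and each of their
due points equals \(z\Lambda-1\) or \(z\Lambda\) for some \(z\ge1\). For every
integer \(z\ge1\),
\begin{align*}
\dbf(G(B),z\Lambda)&=z, &
\dbf(G(B),z\Lambda-1)&=z-\mathbf 1[z\in B],\\
\dbf(H(p),z\Lambda)&=z-(z\bmod p), &
\dbf(H(p),z\Lambda-1)&=z-(z\bmod p).
\end{align*}
\end{lemma}

\begin{proof}
The utilizations are \(b\cdot1/(b\Lambda)\) and \(p/(p\Lambda)\). Every
\(z\ge1\) is uniquely \(r+kb\) with \(1\le r\le b\) and \(k\ge0\), and
\(z\in B\) if and only if \(r\in B\). So \(G(B)\) places exactly one unit in
each frame \(z\): at \(z\Lambda\) if \(z\in B\), and at \(z\Lambda-1\)
otherwise. The selector places \(p\) units at \(z\Lambda-1\) whenever
\(p\mid z\), and nothing elsewhere. Its demand at both lengths is therefore
\(p\lfloor z/p\rfloor\).
\end{proof}

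\section{Reduction Construction}
\label{sec:construction}

\subsection{Tests}

For each \(i\in\{0,\ldots,n\}\) and each term \(t\) of \(\varphi_i\), define the
\emph{test}
\[
B_{i,t}=\{z\ge1:\ z\equiv i\ (\mathrm{mod}\ n+1)\text{ and }z
\text{ marks every literal of }t\}.
\]
We give it the modulus \(b_{i,t}=(n+1)\prod_{\lambda\in t}p_\lambda\), which is
at least \(2\). There are \(m+2n\) tests, counted by their indices \((i,t)\).

\begin{definition}[Covered set]
A set \(S\subseteq L\) is \emph{covered} if every positive integer that marks
all literals of \(S\) belongs to at least one test.
\end{definition}

\subsection{Assembly}

Set \(\Lambda=m+3n\). The collection \(\Gamma\) consists of the tasks of all
\(m+2n\) gadgets \(G(B_{i,t})\) and the \(2n\) selectors \(H(p_\lambda)\),
\(\lambda\in L\). Every task has value \(1\), and the target is
\[
K=|\Gamma|-n.
\]
For \(S\subseteq L\) with \(|S|=n\), let \(A_S\) consist of all test gadgets and
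the selectors of the literals in \(S\). Then \(A_S\) has value \(K\), and it has
exactly \((m+2n)+n=\Lambda\) components.

\subsection{One-Variable Example}

Take \(\exists x\,\forall y\;(x\wedge y)\vee(x\wedge\neg y)\). Here
\(\Lambda=5\), and we may set \(p_x=3\), \(p_{\neg x}=5\), and \(p_y=7\). The
two tests of challenge \(0\) together contain the even multiples of \(3\). The
two tests of challenge \(1\) contain the odd multiples of \(3\) and of \(5\),
respectively. Hence \(\{x\}\) is covered. The set \(\{\neg x\}\) is not, because
\(z=10\) lies in no test. Correspondingly, each of the five components of
\(A_{\{\neg x\}}\) demands \(10\) units in a window of length \(49\).

\section{Correctness Proof}
\label{sec:correctness}

The first two lemmas turn the scheduling question into the search for a covered
set of size \(n\). The last two relate that search to the source formula.

\subsection{Utilization Lemma}

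\begin{lemma}[Utilization]
\label{lem:utilization}
Every feasible \(A\subseteq\Gamma\) of value at least \(K\) equals \(A_S\) for
some \(S\subseteq L\) with \(|S|=n\).
\end{lemma}

\begin{proof}
We have \(U(\Gamma)=(m+4n)/\Lambda=1+n/\Lambda\) and \(U(A)\le1\). So the
omitted tasks have total utilization at least \(n/\Lambda\), and by the choice
of \(K\) there are at most \(n\) of them. A selector has utilization
\(1/\Lambda\), and every other task has utilization at most \(1/(2\Lambda)\).
The omitted tasks must therefore be exactly \(n\) selectors.
\end{proof}

\subsection{Covering Lemma}

\begin{lemma}[Covering]
\label{lem:covering}
Let \(S\subseteq L\) with \(|S|=n\). Then \(A_S\) is feasible if and only if
\(S\) is covered.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gadget}, only the lengths \(z\Lambda\) and \(z\Lambda-1\),
\(z\ge1\), need checking. Summing that lemma over the \(\Lambda\) components of
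\(A_S\) gives \(\dbf(A_S,z\Lambda)\le z\Lambda\) and
\begin{equation}
\label{eq:demand}
\dbf(A_S,z\Lambda-1)
=z\Lambda-\sum_{(i,t)}\mathbf 1[z\in B_{i,t}]
-\sum_{\lambda\in S}(z\bmod p_\lambda).
\end{equation}
Every summand is a nonnegative integer. The right-hand side thus exceeds
\(z\Lambda-1\) exactly when all summands vanish, that is, when \(z\) lies in no
test and marks all of \(S\). Such a \(z\) exists if and only if \(S\) is not
covered.
\end{proof}

\subsection{Forward Direction}

\begin{lemma}[Forward direction]
\label{lem:forward}
If \(\exists X\forall Y\,\varphi\) is true, then some \(S\subseteq L\) with
\(|S|=n\) is covered.
\end{lemma}

\begin{proof}
Choose \(\alpha\) so that \(\varphi(\alpha,\beta)\) holds for all \(\beta\), and
let \(S\) be the set of the \(n\) literals of \(L\) that are true under
\(\alpha\). Suppose that \(z\) marks all of \(S\). Put \(i=z\bmod(n+1)\), and
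let \(\beta\) be the assignment to \(Y\) determined by \(z\). Then \(z\) marks
every literal that is true under \((\alpha,\beta)\). The formula \(\varphi_i\)
is true under \((\alpha,\beta)\): for \(i=0\) by the choice of \(\alpha\), and
for \(i\ge1\) because it is a tautology. So some term \(t\) of \(\varphi_i\) has
all its literals marked, and \(z\in B_{i,t}\).
\end{proof}

\subsection{Reverse Direction}

\begin{lemma}[Reverse direction]
\label{lem:reverse}
If some \(S\subseteq L\) with \(|S|=n\) is covered, then
\(\exists X\forall Y\,\varphi\) is true.
\end{lemma}

\begin{proof}
Fix \(i\in\{0,\ldots,n\}\) and an assignment \(\beta\) to \(Y\), and take the
integer \(z\) provided by \((\ast)\). Since \(S\) is covered, \(z\) lies in a
test, and its residue modulo \(n+1\) shows that this test comes from
\(\varphi_i\). Hence \(\varphi_i\) has a term in which each literal belongs to
\(S\) or is true under \(\beta\).

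For \(i=1,\ldots,n\), this says that \(S\) contains \(x_i\) or \(\neg x_i\). As
\(|S|=n\), it contains exactly one of them, so \(S\) is the set of true literals
of an assignment \(\alpha\) to \(X\). For \(i=0\), it says that for every
\(\beta\) some term of \(\varphi\) is true under \((\alpha,\beta)\).
\end{proof}

\section{Polynomial Boundedness and Unary Encoding}
\label{sec:bounded}

The indices \(z\) in the proof can be exponentially large, but the reduction
never computes them. Each gadget involves at most three of the chosen primes.

\begin{lemma}[Polynomial construction]
\label{lem:bounded}
The instance \((\Gamma,K)\) can be written in unary in time polynomial in the
length of the source formula.
\end{lemma}

\begin{proof}
At most \(n\) primes are at most \(n+1\), so the chosen primes are among the
first \(s=3n+u\). The \(s\)th prime is \(O(s\log s)\) \citep{rosser1962}. Hence
the largest chosen prime \(p_{\max}\) is polynomially bounded, and all of them
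can be found by trial division. Every modulus is at most
\(b_{\max}=(n+1)p_{\max}^3\). It follows that
\[
K\le|\Gamma|\le(m+2n)\,b_{\max}+2n,
\]
and every timing parameter is at most \(\Lambda b_{\max}\). Finally, the
deadline of each gadget task is determined by at most four remainder
computations.
\end{proof}

\section{Main Result}
\label{sec:main}

\begin{theorem}
\label{thm:main}
For constrained deadlines and for arbitrary deadlines, \(\VTS\) is
\(\Sigma_2^P\)-complete, whether its numbers are written in binary or in unary.
This remains true when every task has value one.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:membership} gives the upper bound in all cases. By
Lemmas~\ref{lem:utilization} and~\ref{lem:covering}, the instance
\((\Gamma,K)\) is positive if and only if some \(n\)-element subset of \(L\) is
covered. By Lemmas~\ref{lem:forward} and~\ref{lem:reverse}, this happens if and
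only if the source formula is true. Lemma~\ref{lem:bounded} shows that the
reduction is polynomial in either encoding. Its tasks have unit values and
constrained deadlines, so they are valid inputs in both deadline models.
\end{proof}

\section{Discussion}
\label{sec:discussion}

Equation~\eqref{eq:demand} explains why the auxiliary parts of the earlier proof
disappear. Its summands cannot cancel, so there are no weights to balance. Every
integer determines an assignment to \(Y\), so there are no invalid encodings to
exclude. Each index faces only one challenge, so the consistency checks never
interact with the source formula. Selectors are the tasks of largest
utilization, so no large values are needed to keep the other tasks in the
selection.

Like the earlier reduction, ours uses selections of utilization exactly one. It
does not address selections whose utilization is bounded away from one.

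\section{Conclusion}
\label{sec:conclusion}

The \(\Sigma_2^P\)-hardness of \(\VTS\) comes from a covering question: whether
one can choose \(n\) primes from a list so that given periodic sets contain all
their common multiples. Sporadic tasks express this question directly, with
polynomially bounded parameters and with each deadline either at a frame
boundary or one time unit before it.

\end{document}
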